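\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exple}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Wf}{\mathcal{W}_f}
\newcommand{\Pc}{\mathcal{P}_c}
\newcommand{\ls}{\ell_{\mathcal{S}}}
\newcommand{\lt}{\ell_{\mathcal{T}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\wt}{\operatorname{wt}}

\title[Diagram and Zinno bases]{The base change matrices between the diagram and Zinno bases of the Temperley-Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every standard Coxeter element of the symmetric group, we compute all the coefficients of the diagram basis of the Temperley-Lieb algebra in the basis of simple dual braids. The formula is free of cancellation, so each coefficient has constant sign. We characterize the nonzero coefficients by explicit inequalities. We also characterize the invertible ones and give them in closed form. The same results hold for the inverse matrix. This completes and extends a theorem of Gobet, which gives some of the coefficients for the linear Coxeter element. The main step is to show that Zinno's basis is itself a basis of crossingless diagrams, for another cyclic order of the boundary points.
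\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\TL_n$ be the Temperley-Lieb algebra of type $A_n$, that is, the $\mathbb{Z}[v,v^{-1}]$-algebra with generators $b_1,\dots,b_n$ and relations
$$b_i^2=(v+v^{-1})b_i,\qquad b_ib_{i\pm1}b_i=b_i,\qquad b_ib_j=b_jb_i\ \text{ if }|i-j|>1.$$
Its \emph{diagram basis} $\{b_w\}$ consists of the monomials attached to the set $\Wf$ of fully commutative elements of $\mathfrak{S}_{n+1}$.

Each standard Coxeter element $c$ provides a second basis $\{Z_x\}$, indexed by the set $\Pc$ of noncrossing partitions of $c$. It is the image in $\TL_n$ of the simple elements of the dual braid monoid \cite{Bes}. Zinno \cite{Z} discovered it for the linear Coxeter element $c=s_1\cdots s_n$. Lee and Lee \cite{LL} gave another proof, and Vincenti \cite{V} treated arbitrary $c$. We write
$$b_w=\sum_{x\in\Pc}h_x^w Z_x,\qquad Z_x=\sum_{w\in\Wf}g_w^x\,b_w.$$

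These matrices are triangular for suitable orders (\cite{Z}, and \cite{G2} for all $c$). Digne and Gobet \cite{DG} deduced from positivity theorems in the Hecke algebra that each $g_w^x$ has coefficients of constant sign. Less is known about the $h_x^w$. For linear $c$, Gobet \cite[Theorem 5.15]{G1} gave a necessary condition for $h_x^w\neq0$, and computed $h_x^w$, which is then of the form $\pm v^k$, for $x$ in a certain subset $Q_w\subset\Pc$. He noted that his condition is not sufficient, and that contributions to the other coefficients may cancel. The lack of a general formula is pointed out again in \cite[Section 8]{DG}.

In this paper, we determine both matrices for every standard Coxeter element (Theorem \ref{thm:main}). Up to an explicit sign and power of $v$, each entry is the generating function of a set of sequences of noncrossing matchings. In particular $h_x^w$ has constant sign. An entry is nonzero if and only if $O(n^2)$ explicit inequalities hold. The cases of equality in these inequalities tell us exactly when the entry is of the form $\pm v^k$, and they give $k$.

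The proof rests on a change of viewpoint. The diagram of $b_w$ has no crossing when seen from the side, and a simple dual braid has none when seen from above. We turn this into an explicit isomorphism (Theorem \ref{thm:fold}). Under it, each basis is obtained from the other by superposing chords in a disc and resolving the crossings.

Several ingredients are known. We use the geometric model of simple dual braids from \cite{BDM}. The fact that their strands lie in separate layers is due to Digne and Gobet \cite{DG}. Positivity by resolution of crossings is familiar from the comparison of Specht and web bases \cite{Rh,HJO,HK}. The inequalities of Proposition \ref{prop:support} are a form of Lam's description of the uncrossing order on matchings \cite[Theorem 4.16]{Lam}, and appear for a rectangular grid of chords in \cite{DLP,DW}; we include a short direct proof. To our knowledge Theorem \ref{thm:fold}, Proposition \ref{prop:unit} and their consequences for Zinno's basis are new.

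\section{Fully commutative elements, noncrossing partitions and matchings}

We set $N=n+1$ and $s_i=(i,i+1)\in\mathfrak{S}_N$. Permutations are composed from right to left. We write $\ls$ for the length with respect to the $s_i$, and $\lt$ for the length with respect to all transpositions.

\subsection{Matchings and stacks}\label{sub:match}
Let $\Omega$ be a finite set of points on the boundary of a disc. A \emph{chord} is a pair of points, written $ij$ or $\{i,j\}$. A \emph{matching} is a partition of $\Omega$ into chords. A \emph{crossing} is a pair of chords whose ends alternate around the boundary.

\begin{defn}
A \emph{stack} $\bM=(e_1,\dots,e_r)$ is a matching $M$ together with a total order on its chords. We say that $e_i$ is \emph{over} $e_j$, and $e_j$ \emph{under} $e_i$, if $i<j$.
\end{defn}

Suppose that the disc is a rectangle and that $\Omega$ lies on its top and bottom sides. We draw a noncrossing matching by disjoint arcs, using straight segments between opposite sides and very flat arcs otherwise. Thus each arc is either vertical or the graph of a function. The \emph{vertical order} lists the chords as follows, ties being broken from left to right:
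\begin{enumerate}
\item those with both ends on top, by increasing width;
\item those joining the two sides whose top end is strictly to the left of the bottom end, from right to left;
\item the other chords joining the two sides, from left to right;
\item those with both ends at the bottom, by decreasing width.
\end{enumerate}
No vertical line meets both an arc of kind (2) and an arc of kind (3). Inspecting the other pairs, we get:
\begin{equation}\label{eq:vert}
\text{if a vertical line meets two arcs, the one it meets higher comes first.}
\end{equation}

\subsection{Fully commutative elements}
Consider $2N$ symbols $i^+,i^-$ ($1\leq i\leq N$), and call $i$ the \emph{index} of $i^\pm$. Let $\Omega_0$ be the configuration in which $i^+$ is on the top side and $i^-$ on the bottom side of a rectangle, both at abscissa $i$.

Let $E_i$ be the matching of $\Omega_0$ with chords $i^+(i+1)^+$, $i^-(i+1)^-$ and $j^+j^-$ for $j\neq i,i+1$. Let $s_{i_1}\cdots s_{i_r}$ be a reduced expression of $w\in\Wf$, so that $b_w=b_{i_1}\cdots b_{i_r}$. Concatenating $E_{i_1},\dots,E_{i_r}$ from top to bottom creates no closed loop and gives a matching $M_w$. The map $w\mapsto M_w$ is a bijection from $\Wf$ onto the noncrossing matchings of $\Omega_0$ (see \cite[Section 5.7]{KT}).

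\begin{nota}
We denote by $\bM_w$ the matching $M_w$ with its vertical order in $\Omega_0$.
\end{nota}

\subsection{Noncrossing partitions}
Fix a standard Coxeter element $c$, that is, a product of all the $s_i$ in some order. Set
$$\Pc=\{x\in\mathfrak{S}_N\mid \lt(x)+\lt(x^{-1}c)=n\}.$$
We recall two facts (see \cite[Section 2]{G2}). First, $c$ is an $N$-cycle whose entries increase from $1$ to $N$ and then decrease. Second, place $1,c(1),c^2(1),\dots$ clockwise on a circle. Then $x\in\Pc$ if and only if the cycles of $x$ run clockwise and have disjoint convex hulls.

Put $\hat\imath=i^-$ if $c(i)>i$, and $\hat\imath=i^+$ if $c(i)<i$. Let $\Omega_c$ be the configuration obtained from $\Omega_0$ by moving each point $\hat\imath$ to the opposite side of the rectangle, at abscissa $i+\frac14$. By the first fact, the clockwise order of $\Omega_c$ is
$$1^+,\ 1^-,\ c(1)^+,\ c(1)^-,\ c^2(1)^+,\ c^2(1)^-,\ \dots$$
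For $x\in\Pc$, let $P_x$ be the matching with chords $\{i^-,x(i)^+\}$. In $\Omega_c$, these chords bound the thickened convex hulls of the cycles of $x$. Hence $x\mapsto P_x$ is the usual bijection from $\Pc$ onto the noncrossing matchings of $\Omega_c$.

\begin{nota}
We denote by $\bP_x$ the matching $P_x$ with the \emph{reverse} of its vertical order in $\Omega_c$. For any matching $M$ of the $2N$ symbols, $\kappa(M)$ is the number of $i$ such that $\hat\imath$ is matched with a point of index greater than $i$.
\end{nota}

Since $\Omega_0$ and $\Omega_c$ consist of the same symbols, $\bM_w$ and $\bP_x$ are stacks on both.

\begin{lem}\label{lem:kappa}
For $x\in\Pc$ one has $\kappa(P_x)=\lt(x)$.
\end{lem}
\begin{proof}
The integers greater than $i$ are consecutive in the cycle $c$. They immediately follow $i$ if $c(i)>i$, and immediately precede it otherwise. The partner of $\hat\imath$ has index $x(i)$ in the first case and $x^{-1}(i)$ in the second. In both cases this index exceeds $i$ if and only if $i$ is not the largest element of its cycle in $x$. So $\kappa(P_x)$ is $N$ minus the number of cycles of $x$, which is $\lt(x)$.
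\end{proof}

\section{Expansion of a stack of chords}\label{sec:stacks}

In this section $\Omega$ is any set of an even number of points on the boundary of a disc.

\subsection{Kauffman bracket}
Let $K(\Omega)$ be the free $\mathbb{Z}[A,A^{-1}]$-module on the noncrossing matchings of $\Omega$. A tangle diagram $T$ with boundary $\Omega$ has a \emph{bracket} $\langle T\rangle\in K(\Omega)$, computed by two rules \cite{Kau}. A closed loop without crossings is replaced by the factor $-A^2-A^{-2}$. A crossing whose four branches are $i,j,k,l$ in clockwise order, with $ik$ passing over $jl$, is replaced by $A$ times the smoothing $ij,kl$ plus $A^{-1}$ times the smoothing $il,jk$.

The bracket is invariant under the second and third Reidemeister moves. Call a curl \emph{negative} if its loop joins an under branch to the next branch clockwise. A negative curl contributes the factor $A+A^{-1}(-A^2-A^{-2})=-A^{-3}$.

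A diagram without closed components is \emph{layered according to} a stack $\bM$ if its strands join the pairs of $M$, and if distinct strands pass over or under each other as prescribed by $\bM$.

\begin{lem}\label{lem:layer}
All diagrams which are layered according to $\bM$ and have no self-crossing have the same bracket, denoted by $[\bM]$. If instead $r$ strands have exactly one self-crossing, forming a negative curl, and the others have none, then the bracket is $(-A^{-3})^r[\bM]$.
\end{lem}
\begin{proof}
Move one strand by an isotopy of the disc fixing the boundary, keeping the other strands in place. As the strands lie at different levels, the diagram changes by second and third Reidemeister moves. Two simple arcs with the same ends are isotopic. An arc with one self-crossing is isotopic to a simple arc carrying a small curl.
\end{proof}

Draw $\bM$ by straight chords in a round disc. Then two consecutive terms of $\bM$ which do not cross can be exchanged without changing $[\bM]$. Moreover, for $i,j,k,l$ in clockwise order,
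\begin{equation}\label{eq:skein}
[\dots,ik,jl,\dots]=A\,[\dots,ij,kl,\dots]+A^{-1}[\dots,il,jk,\dots].
\end{equation}
Indeed, smoothing the crossing of two consecutive chords gives a layered diagram without self-crossing, to which Lemma \ref{lem:layer} applies.

\begin{nota}
We write $[\bM]=\sum_P m(\bM,P)\,P$, where $P$ runs over the noncrossing matchings.
\end{nota}

\subsection{A formula without cancellation}
Let $Q$ be a noncrossing matching of a subset of $\Omega$, and let $e=ab$ be a chord whose ends are not in that subset. Let $f_1,\dots,f_r$ be the chords of $Q$ crossing $e$, in the order in which they are met from $a$ to $b$.

\begin{defn}\label{def:flag}
Name the two ends of each $f_t$ as $p_t,q_t$, in either order. The corresponding \emph{insertion} of $e$ into $Q$ is obtained by replacing $f_1,\dots,f_r$ by
$$ap_1,\quad q_1p_2,\quad\dots,\quad q_{r-1}p_r,\quad q_rb.$$
If $r=0$ we just add $e$. The \emph{weight} of the insertion is the number of $t$ such that $p_t,a,q_t$ are in clockwise order, minus the number of other $t$.

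A \emph{flag} for $\bM=(e_1,\dots,e_s)$ is a sequence $F=(Q_0,\dots,Q_s)$ such that $Q_0=\emptyset$ and each $Q_t$ is an insertion of $e_t$ into $Q_{t-1}$. Its weight $\wt(F)$ is the sum of the weights of these insertions. We denote by $\mathcal{F}(\bM,P)$ the set of flags with $Q_s=P$.
\end{defn}

The $2^r$ insertions are distinct, since an insertion determines $p_1,p_2,\dots$ in turn. Exchanging $a$ and $b$ changes neither the insertions nor their weights. They are noncrossing, as the next proof shows.

\begin{prop}\label{prop:flags}
One has $m(\bM,P)=\sum_{F\in\mathcal{F}(\bM,P)}A^{\wt(F)}$.
\end{prop}
\begin{proof}
Consider a stack $(Q,e,\bM')$ with $Q$ noncrossing, drawn by straight chords. Smooth the $r$ crossings of $e$ with $Q$. At the crossing with $f_t$, the branch of $e$ pointing to $a$ gets joined to a branch of $f_t$; call $p_t$ the end to which the latter points. The coefficient is $A$ if $p_t,a,q_t,b$ are in clockwise order, and $A^{-1}$ otherwise.

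No closed loop appears. The smoothed arcs are simple and disjoint, they form the corresponding insertion $Q'$, and they pass over all the strands of $\bM'$. By Lemma \ref{lem:layer},
$$[Q,e,\bM']=\sum_{Q'}A^{\mathrm{weight}}\,[Q',\bM'].$$
Apply this to $e_1,e_2,\dots$ successively.
\end{proof}

\subsection{Nonzero coefficients}
An \emph{interval} is a set of cyclically consecutive points of $\Omega$. Its \emph{trace} on a subset of $\Omega$ is its intersection with that subset.

\begin{defn}
Let $d_M(I)$ be the number of chords of $M$ with exactly one end in $I$. We write $P\preceq M$ if $d_P(I)\leq d_M(I)$ for every interval $I$. In that case $I$ is \emph{tight} if $d_P(I)=d_M(I)$.
\end{defn}

The complement of a tight interval is tight. In the rest of this subsection, $i,j,k,l$ are in clockwise order and $ik,jl\in M$. We let $M'$, respectively $M''$, be the matching in which these two chords are replaced by $ij,kl$, respectively $il,jk$.

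\begin{lem}\label{lem:cut}
Let $P$ be noncrossing and $P\preceq M$.
\begin{enumerate}
\item One has $P\preceq M'$ if and only if no tight interval has trace $\{i,j\}$ on $\{i,j,k,l\}$. In that case every interval which is tight for $M$ is tight for $M'$. The same holds for $M''$ with the trace $\{j,k\}$.
\item At least one of $P\preceq M'$ and $P\preceq M''$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
We have $d_{M'}(I)=d_M(I)-2$ if the trace of $I$ is $\{i,j\}$ or $\{k,l\}$, and $d_{M'}(I)=d_M(I)$ otherwise. Since $d_M(I)\equiv|I|\equiv d_P(I)\pmod 2$, this gives (1).

If (2) fails, there are tight intervals $I,J$ with traces $\{i,j\}$ and $\{j,k\}$. They cut $\Omega$ into four consecutive intervals
$$S_i=I\setminus J,\quad S_j=I\cap J,\quad S_k=J\setminus I,\quad S_l=\Omega\setminus(I\cup J),$$
which contain $i,j,k,l$ respectively. Being noncrossing, $P$ cannot have both a chord between $S_i$ and $S_k$ and a chord between $S_j$ and $S_l$. By symmetry, assume that it has none between $S_i$ and $S_k$.

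For any matching $L$ with $\nu$ chords between $S_i$ and $S_k$, one checks chord by chord that $d_L(I)+d_L(J)=d_L(S_j)+d_L(S_l)+2\nu$. Since $ik\in M$, we get
\begin{align*}
d_P(I)+d_P(J)&=d_P(S_j)+d_P(S_l)\\
&\leq d_M(S_j)+d_M(S_l)\leq d_M(I)+d_M(J)-2.
\end{align*}
This contradicts the tightness of $I$ and $J$.
\end{proof}

At $A=1$ the bracket does not distinguish over from under. So the value $\mu(M,P)$ of $m(\bM,P)$ at $A=1$ does not depend on the order of the chords. By \eqref{eq:skein}, for \emph{every} crossing of $M$ we have
\begin{equation}\label{eq:mu}
\mu(M,P)=\mu(M',P)+\mu(M'',P).
\end{equation}
By Proposition \ref{prop:flags}, $\mu(M,P)$ is a nonnegative integer. It is $0$ exactly when $m(\bM,P)=0$, and $1$ exactly when $m(\bM,P)$ is invertible.

\begin{prop}\label{prop:support}
One has $m(\bM,P)\neq0$ if and only if $P\preceq M$.
\end{prop}
\begin{proof}
We use induction on $\sum_I d_M(I)$. Suppose first that $M$ is noncrossing. We must show that $P\preceq M$ forces $P=M$. If $ab\in M$, then $d_M$ vanishes on the interval from $a$ to $b$, taken with or without its two ends. Hence so does $d_P$, and $ab\in P$.

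Suppose now that $M$ has a crossing. By \eqref{eq:mu} and induction, $\mu(M,P)\neq0$ if and only if $P\preceq M'$ or $P\preceq M''$. This implies $P\preceq M$, because $d_{M'},d_{M''}\leq d_M$. The converse is Lemma \ref{lem:cut}(2).
\end{proof}

\subsection{Invertible coefficients}
Let $P$ be noncrossing and $P\preceq M$.

\begin{defn}\label{def:pin}
A tight interval $I$ \emph{pins} a crossing $\{e,f\}$ of $\bM$ if it contains exactly one end of $e$ and exactly one end of $f$. Say that $e$ is over $f$, and read $I$ clockwise. The \emph{sign} of the pinned crossing is $-1$ if the end of $e$ comes before the end of $f$, and $+1$ otherwise. If all crossings are pinned, $\varepsilon(\bM,P)$ denotes the sum of their signs.
\end{defn}

Write $e=ik$ and $f=jl$ with $i,j,k,l$ in clockwise order. Up to complement, the trace of $I$ on these points is $\{i,j\}$ for the sign $-1$ and $\{j,k\}$ for the sign $+1$. By Lemma \ref{lem:cut} these traces cannot both occur, so the sign does not depend on $I$.

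\begin{prop}\label{prop:unit}
Let $P\preceq M$. Then $m(\bM,P)$ is invertible if and only if every crossing of $M$ is pinned. In that case $m(\bM,P)=A^{\varepsilon(\bM,P)}$.
\end{prop}
\begin{proof}
If some crossing is not pinned, then $P\preceq M'$ and $P\preceq M''$ for that crossing. So $\mu(M,P)\geq2$ by \eqref{eq:mu} and Proposition \ref{prop:support}.

Assume that all crossings are pinned. We prove the formula by induction on $\sum_I d_M(I)$. If there is no crossing then $M=P$. Otherwise, choose a crossing whose chords are as close as possible in the order of $\bM$. The chords between them cross neither of them. We may therefore assume that they are consecutive, without changing $[\bM]$ or any sign.

Let $\eta$ be the sign of this crossing. By Lemma \ref{lem:cut} and Proposition \ref{prop:support}, only the term of \eqref{eq:skein} with coefficient $A^\eta$ contains $P$. Call the corresponding stack $\bM'$. It suffices to show that all crossings of $\bM'$ are pinned and that $\varepsilon(\bM,P)=\eta+\varepsilon(\bM',P)$.

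Label the four ends $i,j,k,l$ clockwise so that $M'$ contains $ij$ and $kl$. It will not matter which of $ik,jl$ is over the other. Intervals which are tight for $M$ stay tight for $M'$, and
\begin{equation}\label{eq:forbid}
\text{none of them has trace $\{i,j\}$ or $\{k,l\}$ on $\{i,j,k,l\}$.}
\end{equation}
Crossings between the other chords remain pinned, with the same signs. Let $f=pq$ be one of these other chords. We show that its crossings with $ij,kl$ are pinned, and that their signs have the same sum as those of its crossings with $ik,jl$.

The chord $f$ is either over all four of these chords or under all four. The two situations differ by reversing all the signs involved, so assume that $f$ is over them. If $i,j,k,l$ lie on the same side of $f$, there is nothing to prove. Three cases remain.

\emph{Case 1: $f$ separates one point $u\in\{i,j,k,l\}$ from the other three.} Then $f$ crosses only the chord at $u$, both before and after smoothing. Let $I\ni u$ pin this crossing in $M$. It does not contain the point opposite to $u$ in $\{i,j,k,l\}$. It cannot contain both neighbours of $u$, since it would then contain $p$ and $q$. By \eqref{eq:forbid}, it does not contain the partner of $u$ in $M'$. So $I$ pins the new crossing, with the same sign.

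In the next two cases, traces are taken on the six points $i,j,k,l,p,q$.

\emph{Case 2: the clockwise order is $p,i,j,q,k,l$.} Then $f$ crosses neither $ij$ nor $kl$. By \eqref{eq:forbid}, an interval containing $i$ and pinning $\{f,ik\}$ cannot have trace $\{i,j,q\}$. So it contains $p$, and the sign is $-1$. Likewise an interval containing $j$ and pinning $\{f,jl\}$ cannot have trace $\{p,i,j\}$. So it contains $q$, and the sign is $+1$. The sum is $0$, as required.

\emph{Case 3: the clockwise order is $i,p,j,k,q,l$.} Then $f$ crosses all four chords. A tight interval with trace $\{p,j,k\}$ or $\{j,k,q\}$ pins all four crossings with the same sign, and we are done. Assume that there is no such interval.

By \eqref{eq:forbid}, an interval containing $k$ and pinning $\{f,ik\}$ then has trace $\{k,q\}$ or $\{j,k,q,l\}$. It gives $\{f,ik\}$ the sign $+1$. It also pins $\{f,kl\}$, respectively $\{f,ij\}$, with sign $+1$. Similarly, an interval containing $j$ and pinning $\{f,jl\}$ has trace $\{p,j\}$ or $\{i,p,j,k\}$. It gives $\{f,jl\}$ the sign $-1$. It also pins $\{f,ij\}$, respectively $\{f,kl\}$, with sign $-1$.

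Since $P\preceq M'$, a crossing of $\bM'$ cannot have both signs. So the two intervals pin different crossings of $\bM'$. Hence both new crossings are pinned, and both sums are $0$.
\end{proof}

\section{Zinno basis as a basis of crossingless diagrams}

\subsection{Temperley-Lieb algebra and braid group}
Let $\bs_1,\dots,\bs_n$ be the standard generators of the braid group $\mathcal{B}_N$. The \emph{simple dual braids} $i_c(x)\in\mathcal{B}_N$, $x\in\Pc$, form the unique family such that $i_c(s_i)=\bs_i$ and
\begin{equation}\label{eq:dual}
i_c(xy)=i_c(x)i_c(y)\quad\text{whenever } xy\in\Pc\text{ and }\lt(xy)=\lt(x)+\lt(y)
\end{equation}
(see \cite{Bes} and \cite[Section 3]{DG}). The exponent sum of $i_c(x)$ is $\lt(x)$. As in \cite{G1}, let $\omega:\mathcal{B}_N\to\TL_n^\times$ be given by $\omega(\bs_i)=v^{-1}-b_i$, and set $Z_x=\omega(i_c(x))$.

We extend scalars by $A=v^{1/2}$ and identify $\TL_n$ with $K(\Omega_0)$ by $b_i=-E_i$. Thus
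$$b_w=(-1)^{\ls(w)}M_w.$$
We draw $\bs_i$ with the strand $i^+(i+1)^-$ passing over. Its bracket is then $A^{-1}+AE_i=A\,\omega(\bs_i)$. Therefore $Z_x=A^{-\lt(x)}\langle i_c(x)\rangle$.

We write $[\bM]_0$ or $[\bM]_c$ according as a stack is placed on $\Omega_0$ or on $\Omega_c$. The next lemma makes explicit the layers found in \cite{DG}.

\begin{lem}\label{lem:mikado}
For $x\in\Pc$ one has $Z_x=A^{-\lt(x)}[\bP_x]_0$.
\end{lem}
\begin{proof}
Draw $P_x$ in $\Omega_c$ as in Subsection \ref{sub:match}. Let $z_i$ be the midpoint of the boundary segment from $i^+$ to $i^-$. Consider the following motion $\beta_x$ of $N$ particles. First each particle slides from $z_i$ to $i^-$. Then each runs along its arc to $x(i)^+$. Finally each slides to $z_{x(i)}$.

This motion rotates every thickened block of $x$ clockwise by one step. These are the braids attached to noncrossing partitions in \cite[Section 1]{BDM}, where they are shown to satisfy the relations \eqref{eq:dual}. In our conventions, the right factor of a product is performed first.

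Watch the motion from the bottom side of the rectangle, with time running upwards. This gives a braid diagram whose strands join $i^-$ to $x(i)^+$. No crossing occurs during the slides. When two particles have the same abscissa, the one in front is the one on the lower arc. By \eqref{eq:vert}, the diagram is layered according to $\bP_x$.

For $x=s_i$ the particle going from $z_{i+1}$ to $z_i$ is on the lower arc, since the rotation is clockwise. So $\beta_{s_i}=\bs_i$. By uniqueness $\beta_x=i_c(x)$ for all $x$, and Lemma \ref{lem:layer} concludes.
\end{proof}

\subsection{Folding}
Let $T$ be a tangle diagram on $\Omega_0$. For each $i$, prolong the strand ending at $\hat\imath$ by a \emph{leg}. The leg leaves the rectangle, makes a U-turn, and runs along the line of abscissa $i+\frac14$ to the opposite side. It passes under $T$ if $\hat\imath=i^-$, and over $T$ if $\hat\imath=i^+$. After slightly enlarging the rectangle we obtain a diagram $T^c$ on $\Omega_c$.

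The legs are disjoint, and each lies entirely over or entirely under $T$. Hence an isotopy of $T$ changes $T^c$ only by second and third Reidemeister moves. In particular a closed loop of a crossingless diagram can be shrunk away from the legs. Smoothing a crossing of $T$ commutes with adding the legs. So there is a linear map
$$\Phi_c:K(\Omega_0)\longrightarrow K(\Omega_c),\qquad \langle T\rangle\longmapsto\langle T^c\rangle.$$

\begin{thm}\label{thm:fold}
The map $\Phi_c$ is an isomorphism. For $x\in\Pc$ and $w\in\Wf$,
$$\Phi_c(Z_x)=(-v^{-2})^{\lt(x)}P_x,\qquad \Phi_c(b_w)=(-1)^{\ls(w)}(-A^{-3})^{\kappa(M_w)}[\bM_w]_c.$$
\end{thm}
\begin{proof}
Let $\bM$ be $\bM_w$ or $\bP_x$. Let $T$ be a diagram on $\Omega_0$ representing $[\bM]_0$. For $\bM_w$ we take the drawing of Subsection \ref{sub:match}, and for $\bP_x$ we take straight segments, slightly perturbed to avoid triple points. We claim that
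\begin{equation}\label{eq:fold}
\langle T^c\rangle=(-A^{-3})^{\kappa(M)}[\bM]_c.
\end{equation}

The leg at $\hat\imath$ crosses its own strand if and only if the other end of that strand has index greater than $i$, and then it does so once. So $\kappa(M)$ strands of $T^c$ have one self-crossing, and the others have none. If $\hat\imath=i^-$, the loop joins the southern branch, which is under, to the western one. If $\hat\imath=i^+$, it joins the western branch, which is under, to the northern one. Both curls are negative.

By Lemma \ref{lem:layer}, it remains to check that $T^c$ is layered according to $\bM$. Suppose that the leg at $\hat\imath\in e$ crosses a strand $f\neq e$. The ends of $f$ then have indices $j\leq i$ and $k\geq i+1$. We treat the case $\hat\imath=i^-$, in which we must show that $e$ is under $f$ in $\bM$. The case $\hat\imath=i^+$ is obtained by exchanging top with bottom and over with under.

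Let $\bM=\bM_w$. In $\Omega_0$, the line of abscissa $i$ meets $e$ on the bottom side, and it meets $f$. By \eqref{eq:vert}, $f$ precedes $e$, as required.

Let $\bM=\bP_x$. In the crossingless drawing of $P_x$ on $\Omega_c$, the line of abscissa $i+\frac14$ meets $e$ on the top side, and it meets $f$. By \eqref{eq:vert}, $e$ precedes $f$ in the vertical order. Since $\bP_x$ carries the reverse order, $e$ is under $f$. This proves \eqref{eq:fold}.

The formula for $\Phi_c(b_w)$ follows at once. As $P_x$ is noncrossing in $\Omega_c$, we have $[\bP_x]_c=P_x$. So Lemmas \ref{lem:kappa} and \ref{lem:mikado} give
$$\Phi_c(Z_x)=A^{-\lt(x)}(-A^{-3})^{\lt(x)}P_x=(-v^{-2})^{\lt(x)}P_x.$$
Thus $\Phi_c$ is a surjection between free modules of the same finite rank, hence an isomorphism.
\end{proof}

\begin{rmq}
The proof does not use that $\{Z_x\}$ is a basis. It therefore reproves the theorems of Zinno and Vincenti.
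\end{rmq}

\section{Application: all the coefficients of the base change matrices}

\subsection{Arbitrary Coxeter elements}
For $w\in\Wf$ and $x\in\Pc$, set
$$u_x^w=(-1)^{\ls(w)+\kappa(M_w)+\lt(x)}\;v^{\,2\lt(x)-\frac32\kappa(M_w)}.$$

\begin{thm}\label{thm:main}
Let $c$ be any standard Coxeter element, $w\in\Wf$ and $x\in\Pc$. Take flags, intervals and crossings with respect to the cyclic order $1^+,1^-,c(1)^+,c(1)^-,\dots$ of $\Omega_c$.
\begin{enumerate}
\item One has
$$h_x^w=u_x^w\sum_{F\in\mathcal{F}(\bM_w,P_x)}v^{\wt(F)/2}.$$
In particular $(-1)^{\ls(w)+\kappa(M_w)+\lt(x)}h_x^w\in\mathbb{Z}_{\geq0}[v,v^{-1}]$.
\item One has $h_x^w\neq0$ if and only if $d_{P_x}(I)\leq d_{M_w}(I)$ for every interval $I$.
\item A nonzero $h_x^w$ is of the form $\pm v^k$ if and only if every crossing of $M_w$ is pinned by an interval for which equality holds in \textup{(2)}. In that case
$$h_x^w=u_x^w\,v^{\varepsilon(\bM_w,P_x)/2}.$$
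\end{enumerate}
The same formulas and criteria hold for $g_w^x$, on replacing $\Omega_c$ by $\Omega_0$, the pair $(\bM_w,P_x)$ by $(\bP_x,M_w)$, and $u_x^w$ by $(-1)^{\ls(w)}v^{-\lt(x)/2}$.
\end{thm}
\begin{proof}
Apply $\Phi_c$ to $b_w=\sum_x h_x^wZ_x$ and compare the coefficients of $P_x$. Theorem \ref{thm:fold} gives $h_x^w=u_x^w\,m(\bM_w,P_x)$, with $m$ computed in $\Omega_c$. Lemma \ref{lem:mikado} gives $g_w^x=(-1)^{\ls(w)}v^{-\lt(x)/2}\,m(\bP_x,M_w)$, with $m$ computed in $\Omega_0$. Now use Propositions \ref{prop:flags}, \ref{prop:support} and \ref{prop:unit}.
\end{proof}

There are $O(n^2)$ intervals and $O(n^2)$ crossings. So the two criteria, and the formula in (3), can be evaluated in time polynomial in $n$.

\subsection{The linear Coxeter element}
From now on $c=s_1\cdots s_n$. Part (2) of Theorem \ref{thm:main} replaces the necessary condition of \cite[Theorem 5.15]{G1} by an equivalence. Part (3) covers the set $Q_w$, since the coefficients found there are invertible. The first example shows that it covers more. In the examples we number $\Omega_c$ by $i^+=2i-1$ and $i^-=2i$.

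\begin{exple}
Let $w=s_3s_2s_1$ and $x=\mathrm{id}$, which is not in $Q_w$. Then
$$\bM_w=(57,38,16,24),\qquad P_x=\{12,34,56,78\},\qquad \kappa(M_w)=1,$$
and $P_x\preceq M_w$. The three crossings $\{57,16\}$, $\{38,16\}$, $\{38,24\}$ are pinned by the intervals $\{6,7\}$, $\{8,1\}$, $\{2,3\}$, with signs $+1,-1,+1$. Hence $h_x^w=v^{-3/2}v^{1/2}=v^{-1}$.
\end{exple}

\begin{exple}\label{ex:A5}
Let $w=s_5s_4s_3s_2s_1$ and $x=\mathrm{id}$. Then $u_x^w=v^{-3/2}$ and
$$\bM_w=(\{9,11\},\{7,12\},\{5,10\},\{3,8\},\{1,6\},\{2,4\}).$$
Two flags end at $P_x$. Their terms $Q_4$ are
$$\{\{3,8\},\{5,7\},\{9,10\},\{11,12\}\}\quad\text{and}\quad\{\{3,12\},\{5,11\},\{7,8\},\{9,10\}\},$$
and their weights are $1$ and $5$. Hence $h_x^w=v^{-1}+v$.
\end{exple}

We end by locating the first coefficients which are not invertible, and by showing how general they can be.

\begin{lem}\label{lem:short}
Let $p',p,p''$ be consecutive points and let $p'p''$ be a chord of a stack $\bM$. Then $m(\bM,P)=0$ unless $P$ contains $p'p$ or $pp''$. If it contains one of them, then $m(\bM,P)=A^{\pm1}m(\overline{\bM},\overline{P})$. Here $\overline{\bM}$ is $\bM$ without $p'p''$. The matching $\overline P$ is $P$ without its chord $p'p$ or $pp''$, the remaining one of the three points being renamed $p$.
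\end{lem}
\begin{proof}
The chord $p'p''$ crosses only the chord at $p$. Move it next to that chord in the stack and apply \eqref{eq:skein}. One term contains $p'p$ and the other contains $pp''$. A chord between adjacent points crosses nothing, so it persists throughout the expansion. Finally, no matching contains both $p'p$ and $pp''$.
\end{proof}

\begin{cor}\label{cor:small}
All the nonzero $h_x^w$ are of the form $\pm v^k$ if and only if $n\leq4$.
\end{cor}
\begin{proof}
For $n\geq5$ use Example \ref{ex:A5}, since the inclusion $\TL_5\subset\TL_n$ respects both bases. Let $n\leq4$ and $w\neq\mathrm{id}$. Then $M_w$ has at most five chords. Among them are some $i^+(i+1)^+$ and some $j^-(j+1)^-$, each of which encloses a single point of $\Omega_c$. Remove the first by Lemma \ref{lem:short}. The second then encloses at most one point and can be removed too.

It remains to see that $\mu(M,P)\leq1$ when $M$ has at most three chords. If one chord belongs to all the crossings, this holds because its insertions are distinct. Otherwise $M=\{14,25,36\}$, and \eqref{eq:mu} shows that each of the five noncrossing matchings occurs once.
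\end{proof}

\begin{rmq}
The pair $x=(1,5)$, $w=s_4s_3s_2s_1$ is given in \cite[Remark 5.16]{G1} as an example where $h_x^w$ is not a monomial. This appears to be a misprint. That pair lies on the diagonal of the triangular matrix, so \cite[Theorem 5.15]{G1} itself gives a monomial, in agreement with Corollary \ref{cor:small}.
\end{rmq}

\begin{prop}\label{prop:univ}
Let $\Omega=\Omega^+\sqcup\Omega^-$ be a set of $2r$ points on a circle. Let $\bM$ be a stack consisting of a noncrossing matching of $\Omega^+$ over a noncrossing matching of $\Omega^-$. Then for every $P$, the polynomial $m(\bM,P)$ is equal, up to a sign and a power of $A$, to some $h_x^w$ with $n<3r$.
\end{prop}
\begin{proof}
Number the points clockwise. Call a point \emph{misplaced} if it is in $\Omega^+$ with even number, or in $\Omega^-$ with odd number. For each misplaced point $p$, add two points $p',p''$ of the opposite sign on either side of $p$. Add the chord $p'p''$ to the matching of that sign. In $P$, replace $p$ by $p''$ and add the chord $p'p$.

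By Lemma \ref{lem:short}, each step multiplies $m$ by $A^{\pm1}$. It keeps the two matchings noncrossing, and it preserves the parity of the numbers of the other points. At the end there are at most $6r$ points and their signs alternate, so we may identify them with $\Omega_c$. Up to exchanges of consecutive noncrossing chords, the stack is then some $\bM_w$, and the new $P$ is some $P_x$. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{rmq}
Outside the invertible case, Theorem \ref{thm:main} gives a positive sum and not a product. By Proposition \ref{prop:univ}, any simpler general formula for $h_x^w$ would also give the expansion of an arbitrary superposition of two noncrossing matchings. This includes all the coefficients of Catalan states of lattice crossings studied in \cite{DLP,DW}.
\end{rmq}

\end{document}
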